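# A short proof of the small-noise limit theorem for heteroclinic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin showed that a small-noise diffusion near a heteroclinic network, viewed on the time scale $\ln(1/\varepsilon)$, converges to a process that jumps between the saddles along the connections. We give a short proof, valid in every dimension and with the same limit. It rests on one stochastic lemma and needs no analysis of hitting times or of the travel between saddles. We also show that the original hypotheses overlook one resonant cancellation. When it occurs, the recursion defining the limit breaks down, and a limit can fail to exist. Our proof covers all other cases.

## 1. Introduction

**Previous results.** Kifer [7] found the typical time and direction of exit from a saddle under small noise. Noisy heteroclinic networks were studied non-rigorously in [2, 8]. The limit theorem for networks is due to Bakhtin [3, Theorem 5.1]; see [4] for an informal account.

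The proof in [3, Sections 7–9, 11] uses fourteen lemmas and treats each saddle in three stages:

1. the approach, until an intermediate level $\varepsilon^{\bar\alpha}$ is hit;
2. the escape, until an exit face is hit;
3. the travel to the next saddle.

Almada Monter and Bakhtin [1] removed the linearizability assumption in the plane, using the same division into stages. Bakhtin, Chen and Pajor-Gyulai [5] study rare transitions in the plane. Their Section 2 gives a one-stage heuristic computation for a linear model, and notes that the Gaussian limit at the exit time needs further argument.

**What is new.** We keep the linearizing coordinates, Duhamel's formula and the entrance–exit recursion of [3]. Two devices replace the rest of the analysis.

* *Forecast the exit time.* At the deterministic time $\ell=\sqrt{\ln(1/\varepsilon)}$, compute when the noiseless flow would exit, and stop the diffusion at that moment. Since this moment is known in advance, the Gaussian limit follows from the Itô isometry. The forecast error only shifts the process along the outgoing orbit, which does not affect the limit.
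* *Move the chart.* A linearizing chart composed with the flow is again a linearizing chart. So the chart of the next saddle can be pulled back until it already contains the process. The travel stage then becomes a change of coordinates.

The whole proof is in Sections 3 and 4. It uses only standard stochastic calculus, and no result of [3].

**A correction.** The limit in [3] is defined by iterating a map, which presupposes that each output is an admissible input. Lemma 7.1(3c) of [3] asserts this, but it can fail at a saddle with the resonance $\lambda_2=\lambda_1+\lambda_\nu$. Theorem 1 below proves Bakhtin's conclusion whenever his recursion is defined, including at resonant saddles. Theorem 2 shows that the statement is false without some such proviso.

## 2. Statement

We write $L=\ln(1/\varepsilon)$ and $\ell=\sqrt L$. Limits are taken as $\varepsilon\to0$. For random quantities, $\to$ means convergence in probability and $\Rightarrow$ means convergence in law. "W.h.p." means with probability tending to one. Quantities in limit statements need only be defined w.h.p.

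### The network

Let $b$ and $\sigma$ be $C^2$ on $\mathbb R^d$, with $\sigma$ everywhere invertible. Assume that the flow $S^t$ of $b$ is complete, so that each $S^t$ is a $C^2$ diffeomorphism. Consider

$$dX=b(X)\,dt+\varepsilon\sigma(X)\,dW,\qquad X(0)=x_0. \tag{1}$$

We are given finitely or countably many zeros of $b$, the *saddles*. Each saddle $z$ has a matrix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with

$$\lambda_1>\dots>\lambda_{\nu-1}>0>\lambda_\nu>\dots>\lambda_d,\qquad 2\le\nu\le d.$$

It also has a *chart*: a $C^2$ diffeomorphism $F$ from a neighborhood of $z$ onto an open set containing $Q=[-1,1]^d$, such that $DF\,b=\Lambda F$. This is the conjugacy of [3], written in the eigenbasis and rescaled.

Write $y^u=(y_1,\dots,y_{\nu-1})$ and $y^\perp=(0,y_2,\dots,y_d)$. An *entrance point* of $z$ is a point $x$ with $F(x)\in Q$ and $F^u(x)=0$.

The orbits of $q_\pm=F^{-1}(\pm e_1)$ are the *connections* leaving $z$. We assume that each reaches an entrance point $x_\pm=S^{r_\pm}q_\pm$ of some saddle $z'$, possibly $z$ itself. Primes denote the objects attached to $z'$. Near $\pm e_1$ put

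$$H_\pm=(F')^u\circ S^{r_\pm}\circ F^{-1},\qquad M_\pm=DH_\pm(\pm e_1).$$

The nondegeneracy assumptions of [3] say that, for every connection,

$$F'_{\nu'}(x_\pm)\ne0,\qquad (M_\pm)_{km}\neq0\quad\text{for } k\le\min(2,\nu'-1),\ m\in\{2,\nu\}. \tag{N}$$

### The entrance–exit map

Let $J_x(s)=DS^s(x)^{-1}\sigma(S^sx)$ for $s\in\mathbb R$. For an entrance point $x$ and an interval $I$, let $G_xI$ be a Gaussian vector, independent of everything else, with the law of the Melnikov-type integral

$$\int_I DF^u(x)J_x(s)\,dW(s).$$

It is nondegenerate, and additive in law over adjacent intervals. Convergence on the unbounded intervals used below is checked after Lemma 3.

An *input* at $z$ is a triple $(x,\alpha,\mu)$, where $x$ is an entrance point, $\alpha\in(0,1]$, and $\mu$ is the law of a vector $\phi$. It describes a starting position $x+\varepsilon^\alpha\phi$. Put $y=F(x)$ and

$$\kappa=DF^u(x)\phi+\mathbf 1_{\alpha=1}\,G_x[0,\infty).$$

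For $2\le k\le d$ define

$$(\beta_k,w_k)=\begin{cases}\big(\alpha(1-\lambda_k/\lambda_1),\ \kappa_k\big),&k<\nu,\\ \big(-\alpha\lambda_k/\lambda_1,\ y_k\big),&k\ge\nu,\end{cases}$$

and set

$$\beta=\min(1,\beta_2,\dots,\beta_d),\qquad \eta=\sum_{k:\,\beta_k=\beta}|\kappa_1|^{-\lambda_k/\lambda_1}\,w_k\,e_k. \tag{2}$$

Note that $\beta=1$ forces $\nu=2$.

The *entrance–exit map* $\Psi$ returns the dwell time $t=\alpha/\lambda_1$, the probabilities $p_\pm=P(\operatorname{sgn}\kappa_1=\pm)$, and the next inputs $(x_\pm,\beta,\mu_\pm)$. Only the image of $\mu_\pm$ under $D(F')^u(x_\pm)$ matters. We choose $\mu_\pm$ so that this image is the law of

$$M_\pm\eta+\mathbf 1_{\beta=1}\,G_{x_\pm}(-\infty,0]\qquad\text{given }\operatorname{sgn}\kappa_1=\pm.$$

To make $\Psi$ defined everywhere, set $\operatorname{sgn}0=+$, set $\eta=0$ when $\kappa_1=0$, and choose $\mu_\pm$ arbitrarily when $p_\pm=0$. The recursion is thus

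$$\kappa'\overset{\rm law}=M_\pm\eta+\mathbf 1_{\beta=1}\,G_{x_\pm}\mathbb R\qquad\text{given }\operatorname{sgn}\kappa_1=\pm. \tag{3}$$

### The limit

Let $x_0$ lie on a connection, and choose $h_1\ge0$ so that $x_1=S^{h_1}x_0$ is an entrance point of a saddle $z_1$. As in [3], the first input is $(x_1,1,\mu_1)$, where $\mu_1$ is the law of $\int_{-h_1}^0J_{x_1}\,dW$. Its vector $\kappa$ is $\kappa^1=G_{x_1}[-h_1,\infty)$.

A *word* $\mathbf a=(a_1,\dots,a_n)$ of signs, called an admissible sequence in [3], selects connections $\theta_j$ from $z_j$ to $z_{j+1}$. Let $\theta_0$ be the forward orbit of $x_0$. Iterating $\Psi$ along $\mathbf a$ gives:

* inputs $(x_j,\alpha_j,\mu_j)$ and their vectors $\kappa^j$, for $j\le n+1$;
* dwell times $t_j$ and probabilities $p_j$, for $j\le n$.

Put $\pi(\mathbf a)=p_1\cdots p_n$. Let $\Gamma(\mathbf a)$ be the space-time curve that runs through $\theta_0$ instantly, rests at $z_1$ for time $t_1$, runs through $\theta_1$ instantly, and so on, ending with $\theta_n$.

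Curves are continuous paths up to continuous nondecreasing surjective reparametrization. They carry the Fréchet distance

$$\rho(\Gamma_1,\Gamma_2)=\inf\ \sup_s|\gamma_1(s)-\gamma_2(s)|,$$

where the infimum is over their parametrizations. We use only this definition.

A set $\mathcal A$ of words is *conservative* if no member is a prefix of another and $\sum_{\mathcal A}\pi(\mathbf a)=1$. A word of length $n$ is *regular* if $\kappa^j_1\ne0$ a.s. for all $j\le n$.

A step with sign $a$ has a *resonant cancellation* if $\lambda_2=\lambda_1+\lambda_\nu$ (so $\nu>2$) and, for some $k\le\min(2,\nu'-1)$,

$$P\big(\operatorname{sgn}\kappa_1=a,\ \ (M_a)_{k2}\,\kappa_2+(M_a)_{k\nu}\,y_\nu|\kappa_1|=0\big)>0 .$$

**Theorem 1.**

1. *Let $\mathcal A$ be a conservative set whose words with $\pi>0$ are regular. Then there are stopping times $T^*_\varepsilon$ for the process $t\mapsto X(tL)$ such that its graph over $[0,T^*_\varepsilon]$ converges in law, with respect to $\rho$, to*
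$$\sum_{\mathbf a\in\mathcal A}\pi(\mathbf a)\,\delta_{\Gamma(\mathbf a)}.$$
2. *Under* (N), *a word of length $n$ with $\pi>0$ is regular unless one of its first $n-1$ steps has a resonant cancellation. In particular, if* (N) *holds and no saddle has $\lambda_2=\lambda_1+\lambda_\nu$, then part 1 applies to every conservative set.*

Call $\kappa$ *good* if $\kappa_k\ne0$ a.s. for $k\le\min(2,\nu-1)$. The map in [3] is defined only on inputs with good $\kappa$. So every word along which that map can be iterated is regular, and part 1 applies whenever the limit in [3] is defined. A resonant cancellation produces an output outside that domain.

**Theorem 2.** *There is a network in $\mathbb R^3$ with $\sigma=I$, satisfying all the standing assumptions and* (N), *for which the conclusion of Theorem 1(1) fails for the set of all words of length three. It fails for every choice of entrance–exit map and stopping times.*

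## 3. Two lemmas

Fix a saddle and a number $h$. Since $DS^h\,b=b\circ S^h$, the map $\tilde F=F\circ S^h$ is again a chart. Define

$$B=(D\tilde F\,\sigma)\circ\tilde F^{-1},\qquad K_y(s)=e^{-s\Lambda}B(e^{s\Lambda}y).$$

We write $K_{y,k}$ for the $k$th row of $K_y$, and $K_y^u$ for the rows $k<\nu$. The first lemma is deterministic.

**Lemma 3.** *If $x$ is an entrance point, then*

$$K^u_{F(x)}(s)=DF^u(x)\,J_x(s-h),\qquad s\ge0. \tag{4}$$

*Moreover,*

$$M_\pm K_{\pm e_1}(s)=D(F')^u(x_\pm)\,J_{x_\pm}(s-h-r_\pm),\qquad s\le0, \tag{5}$$

$$M_\pm e_1=0,\qquad H_\pm(y)=(M_\pm+o(1))\,y^\perp\quad\text{as }y\to\pm e_1. \tag{6}$$

*Proof.* The chain rule gives $DS^t(x)J_x(s)=J_{S^tx}(s-t)$. Suppose that $y=F(x)$ and that $e^{t\Lambda}y\in Q$ for $t$ between $0$ and $s$. Then $\tilde F\circ S^s=e^{s\Lambda}\tilde F$ near $\bar x=S^{-h}x$. Differentiating, we get

$$K_y(s)=D\tilde F(\bar x)J_{\bar x}(s)=DF(x)J_x(s-h).$$

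This proves (4). For (5), take $x=q_\pm$ and multiply by $M_\pm=D(F')^u(x_\pm)\,DS^{r_\pm}(q_\pm)\,DF(q_\pm)^{-1}$.

Near $\pm e_1$ the first axis represents the connection, on which $(F')^u$ vanishes near $x_\pm$. So $H_\pm$ vanishes on this part of the axis. Since $H_\pm$ is $C^1$, (6) follows. ∎

In (4) and (5), the $k$th row of $K$ is $O(e^{-\lambda_ks})$. Hence (4) is square integrable. So is (5) when $\nu=2$, because $M_\pm e_1=0$ removes the first row. This justifies the Gaussian vectors of Section 2.

Now let $Y=\tilde F(X)$. The *forecast* of the exit side and the exit time is

$$\varsigma=\operatorname{sgn}Y_1(\ell),\qquad T=\ell+\frac1{\lambda_1}\ln\frac1{|Y_1(\ell)|}. \tag{7}$$

If $Y(\ell)$ is undefined, or $|Y_1(\ell)|\notin(0,1)$, put $\varsigma=+$ and $T=\ell$. In all cases $T\ge\ell$, and $T$ is $\mathcal F_\ell$-measurable. So $T$ is a finite stopping time.

**Lemma 4 (one passage).** *Let $X$ solve the equation in* (1) *with an $\mathcal F_0$-measurable initial value, on a filtered probability space that may depend on $\varepsilon$. Let $x$ be an entrance point and $\alpha\in(0,1]$. Suppose that*

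$$Y(0)\to y=F(x),\qquad \varepsilon^{-\alpha}Y^u(0)\Rightarrow\xi.$$

*Then*

**(a)** $\ \sup_{t\le\ell}|Y(t)-e^{t\Lambda}y|\to0$.

*Put $\kappa=\xi+\mathbf 1_{\alpha=1}G_x[-h,\infty)$, and define $\beta,\eta$ by* (2). *If $\kappa_1\neq0$ a.s., then also*

**(b)** $\ T/L\to\alpha/\lambda_1$ *and* $\ \sup_{\ell\le t\le T}|Y(t)-\varsigma e^{\lambda_1(t-T)}e_1|\to0$;

**(c)** $\ \big(\varsigma,\ \varepsilon^{-\beta}Y^\perp(T)\big)\Rightarrow\big(\operatorname{sgn}\kappa_1,\ \eta+\mathbf 1_{\beta=1}N_{\operatorname{sgn}\kappa_1}\big)$.

*Here $N_\pm=\sum_{k\ge\nu}e_k\int_{-\infty}^0K_{\pm e_1,k}\,dW$, taken independent of $\kappa$.*

*Proof.* Fix $c>1$ with $cQ$ inside the image of $\tilde F$. Let $\zeta$ be the first time $X$ is outside $\tilde F^{-1}(\operatorname{int}cQ)$. Up to time $\zeta$, Itô's formula gives

$$dY=\Lambda Y\,dt+\varepsilon\,dZ,\qquad dZ=B_t\,dW+\varepsilon C_t\,dt,\qquad Z(0)=0,$$

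where $B_t=B(Y(t))$ and $C_t$ are bounded by a constant. After $\zeta$, set $B_t$ and $C_t$ to zero and continue $Y$ by the same equation. On the event $\{\zeta=0\}$, whose probability tends to zero, set $Y\equiv0$.

It suffices to treat this continued process. Indeed, the comparison paths in (a) and (b) lie in $Q$, so these estimates themselves imply $\zeta>\ell$ and $\zeta>T$ w.h.p., respectively.

For all $t\ge t_0\ge0$ we have Duhamel's formula

$$e^{-\lambda_kt}Y_k(t)=e^{-\lambda_kt_0}Y_k(t_0)+\varepsilon\int_{t_0}^te^{-\lambda_ks}\,dZ_k(s). \tag{8}$$

For a deterministic function $g$, Doob's inequality gives

$$\sup_t\Big|\int_0^tg\,dZ_k\Big|=O_P\big(\|g\|_{2}+\varepsilon\|g\|_{1}\big). \tag{9}$$

*Proof of (a).* Every positive power of $\varepsilon$ is $o(e^{-C\ell})$ for every constant $C$. Hence (8) and (9) give

$$\sup_{t\le\ell}|Y(t)-e^{t\Lambda}Y(0)|\to0,\qquad e^{-\ell\Lambda}Y(\ell)\to y.$$

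Since $Y(0)\to y$ and $Y^u(0)=O_P(\varepsilon^\alpha)$, we also have $\sup_{t\le\ell}|e^{t\Lambda}(Y(0)-y)|\to0$. This proves (a).

*Proof of (b).* By (a), $\sup_{t\le\ell}|B_t-B(e^{t\Lambda}y)|\to0$. This quantity is bounded, so it also tends to zero in mean square. For $k<\nu$, formula (8) and the Itô isometry therefore give

$$\kappa^\varepsilon_k:=\varepsilon^{-\alpha}e^{-\lambda_k\ell}Y_k(\ell)=\varepsilon^{-\alpha}Y_k(0)+\varepsilon^{1-\alpha}\int_0^\ell K_{y,k}\,dW+o_P(1).$$

The Wiener integrals are independent of $Y(0)$, so $\kappa^\varepsilon\Rightarrow\kappa$ by (4). As $\kappa_1\ne0$ a.s., the variables $\ln|\kappa_1^\varepsilon|$ are tight. Thus $0<|Y_1(\ell)|<1$ w.h.p., and (7) reads

$$\varsigma=\operatorname{sgn}\kappa_1^\varepsilon,\qquad e^{\lambda_1T}=\frac1{\varepsilon^\alpha|\kappa^\varepsilon_1|}. \tag{10}$$

In particular $T/L\to\alpha/\lambda_1$.

Apply (8) with $t_0=\ell$, using (9) when $k<\nu$. Uniformly in $t\ge\ell$,

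$$Y_k(t)=\begin{cases}\varepsilon^\alpha e^{\lambda_kt}\big(\kappa_k^\varepsilon+o_P(1)\big),&k<\nu,\\[2pt] e^{\lambda_kt}\big(y_k+o_P(1)\big)+\varepsilon I_k(t),&k\ge\nu,\end{cases} \tag{11}$$

where $I_k(t)=e^{\lambda_kt}\int_\ell^te^{-\lambda_ks}\,dZ_k(s)$. By (10) and (11), the following hold uniformly on $[\ell,T]$.

* For $k=1$, we have $Y_1(t)=e^{\lambda_1(t-T)}(\varsigma+o_P(1))$.
* For $1<k<\nu$, we have $Y_k(t)=O_P(\varepsilon^{\beta_k})\to0$.
* For $k\ge\nu$, integration by parts gives $|I_k(t)|\le2\sup_{s\le T}|Z_k(s)|$. Since $T\le1/\varepsilon$ w.h.p., this is $O_P(\varepsilon^{-1/2})$ by (9). Hence $Y_k(t)\to0$.

This proves (b).

*Proof of (c).* Let $w^\varepsilon_k$ be $w_k$ with $\kappa^\varepsilon$ in place of $\kappa$. Substituting (10) into (11) gives, for $k\ge2$,

$$Y_k(T)=\varepsilon^{\beta_k}\Big(|\kappa_1^\varepsilon|^{-\lambda_k/\lambda_1}w_k^\varepsilon+o_P(1)\Big)+\mathbf 1_{k\ge\nu}\,\varepsilon I_k(T). \tag{12}$$

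Let $k\geq\nu$. Because $T$ is $\mathcal F_\ell$-measurable, $I_k(T)=\int_\ell^Te^{\lambda_k(T-s)}\,dZ_k(s)$ has an adapted integrand. By (b) and boundedness,

$$\sup_{\ell\le s\le T}\big|B_s-B(\varsigma e^{\lambda_1(s-T)}e_1)\big|\to0\quad\text{in mean square.}$$

Also $\int_\ell^Te^{2\lambda_k(T-s)}ds\le1/(2|\lambda_k|)$, and the drift of $Z$ contributes $O(\varepsilon)$. The Itô isometry yields

$$I_k(T)=\int_\ell^TK_{\varsigma e_1,k}(s-T)\,dW(s)+o_P(1).$$

Given $\mathcal F_\ell$, the integrands on the right are deterministic, so these integrals form a centered Gaussian vector. Since $T-\ell\to\infty$, its covariance differs from that of $N_\varsigma$ by $o_P(1)$. Taking conditional characteristic functions, we obtain

$$\Big(\kappa^\varepsilon,\ \varsigma,\ \sum_{k\ge\nu}I_k(T)e_k\Big)\Rightarrow\big(\kappa,\ \operatorname{sgn}\kappa_1,\ N_{\operatorname{sgn}\kappa_1}\big).$$

Dividing (12) by $\varepsilon^\beta$ proves (c). ∎

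*Remark.* For $h=0$, the limit in (c) is the six-case formula of [3, Lemma 8.1]. In [3] it is then transported to $x_\pm$. In the unstable coordinates at $z'$, this multiplies it by $M_\pm$ and adds $\mathbf 1_{\beta=1}G_{x_\pm}[-r_\pm,0]$. By (5) the result is the output of our $\Psi$, so the two recursions agree.

## 4. Proof of Theorem 1

### The stopping times

Along a word, put $h_{j+1}=h_j+r_{a_j}$, where $r_\pm$ are the travel times from $z_j$. At $z_j$ we use the chart $F\circ S^{h_j}$.

Set $\tau_0=0$. Suppose that $\tau_{j-1}$ and the signs $\varsigma_1,\dots,\varsigma_{j-1}$ have been defined. These signs determine $z_j$ and $h_j$. Apply (7) to $X(\tau_{j-1}+\cdot)$ in the corresponding chart, and put $\varsigma_j=\varsigma$ and $\tau_j=\tau_{j-1}+T$. Then $\tau_j$ is a finite stopping time and $\varsigma_j$ is $\mathcal F_{\tau_j}$-measurable.

Let $\tau^*=\tau_n+\ell$ if $(\varsigma_1,\dots,\varsigma_n)\in\mathcal A$, and let $\tau^*=\infty$ if there is no such $n$. Define

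$$T^*_\varepsilon=L^{-1}\min\big(\tau^*,\ 1/\varepsilon,\ \inf\{t:|X(t)|\ge1/\varepsilon\}\big).$$

The last two entries only ensure that the stopped graph $\Gamma_\varepsilon$ is always defined.

### The itinerary

Fix a regular word $\mathbf a$ of length $n$ with $\pi(\mathbf a)>0$. Let $E_j=\{\varsigma_1=a_1,\dots,\varsigma_j=a_j\}$, with $E_0$ the whole space. Since $E_{j-1}\in\mathcal F_{\tau_{j-1}}$, the increments of $W$ after $\tau_{j-1}$ remain Brownian under $P(\,\cdot\mid E_{j-1})$.

**Claim.** *For $1\le j\le n+1$, we have $P(E_{j-1})\to p_1\cdots p_{j-1}$. Under $P(\,\cdot\mid E_{j-1})$, the process $X(\tau_{j-1}+\cdot)$ satisfies the hypotheses on $Y(0)$ in Lemma 4, with $(x,h,\alpha)=(x_j,h_j,\alpha_j)$, and the resulting $\kappa$ has the law of $\kappa^j$.*

For $j=1$ this holds with $\xi=0$. Assume it for some $j\le n$, and write $a=a_j$. By (c), $P(E_j\mid E_{j-1})\to p_j>0$.

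Now condition on $E_j$. By (b), $Y(T)\to ae_1$. Therefore

$$S^{h_{j+1}}X(\tau_j)=S^{r_a}F^{-1}(Y(T))\to x_{j+1}.$$

The unstable coordinates of this point are $H_a(Y(T))$. By (6) and (c),

$$\varepsilon^{-\beta}H_a(Y(T))\Rightarrow\xi'=M_a\eta+\mathbf 1_{\beta=1}M_aN_a,$$

with $\eta$ conditioned on $\operatorname{sgn}\kappa_1=a$.

If $\beta=1$, then $\nu=2$, and (5) and (6) show that $M_aN_a$ has the law of $G_{x_{j+1}}(-\infty,-h_{j+1}]$. The next application of Lemma 4 adds the independent vector $G_{x_{j+1}}[-h_{j+1},\infty)$. Together they give $G_{x_{j+1}}\mathbb R$. If $\beta<1$, neither term appears. In both cases we obtain (3), which proves the claim.

### The graph

By the claim, $P(E_n)\to\pi(\mathbf a)>0$. So all the convergences in probability obtained along the way also hold under $P(\,\cdot\mid E_n)$, which we now use. By (b),

$$\tau_j/L\to\bar t_j:=t_1+\dots+t_j. \tag{13}$$

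Parametrize $\theta_j$ by $\theta_j(s)=S^{s-h_{j+1}}x_{j+1}$. For $j\ge1$ this equals $S^{s-h_j}q_{a_j}$. The inverse charts are uniformly continuous near $Q$. Thus (b) at $z_j$ and (a) at $z_{j+1}$ give

$$\sup_{\tau_{j-1}+\ell\le t\le\tau_j+\ell}|X(t)-\theta_j(t-\tau_j)|\to0,\qquad 1\le j\le n. \tag{14}$$

By (a), the same holds for $j=0$ on $[0,\ell]$. In particular, $LT^*_\varepsilon=\tau_n+\ell$ w.h.p.

We parametrize $\Gamma(\mathbf a)$ and $\Gamma_\varepsilon$ simultaneously, matching each point of $\Gamma(\mathbf a)$ with a point $(t/L,X(t))$.

* *Jumps.* Match $(\bar t_j,\theta_j(s))$ with $t=\tau_j+\max(-\ell,\min(s,\ell))$. Here $s\in[-\infty,\infty]$, or $s\in[0,\infty]$ if $j=0$.
* *Rests.* Match $[\bar t_{j-1},\bar t_j]\times\{z_j\}$ linearly with $t\in[\tau_{j-1}+\ell,\tau_j-\ell]$. This interval is nonempty w.h.p.

The matching is continuous and monotone. The time coordinates are uniformly close, by (13) and $\ell/L\to0$. The space coordinates are uniformly close by (14), because $\ell\to\infty$ and each connection converges to its end saddles. Hence $\rho(\Gamma_\varepsilon,\Gamma(\mathbf a))\to0$ given $E_n$.

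The events $E_n$ belonging to different words of $\mathcal A$ are disjoint. For bounded continuous $\varphi\ge0$, Fatou's lemma gives

$$\liminf E\varphi(\Gamma_\varepsilon)\ge\sum_{\mathbf a\in\mathcal A}\pi(\mathbf a)\varphi(\Gamma(\mathbf a)).$$

Since $\sum_{\mathcal A}\pi=1$, the same inequality for $\sup\varphi-\varphi$ gives the matching upper bound. This proves part 1.

### Nondegeneracy

Assume (N). We show that along a word with $\pi>0$, the vectors $\kappa^j$ remain good until a resonant cancellation occurs.

Every entrance point $x_j$ lies on a connection. It therefore has $y_\nu\ne0$ by (N), since within a chart the flow multiplies $y_\nu$ by a positive factor. The vector $\kappa^1$ is a nondegenerate Gaussian, so it is good.

Suppose that $\kappa$ is good and the next sign is $a$. If $\beta=1$, then $\kappa'$ has a density by (3), so it is good. Suppose that $\beta<1$. The numbers $\beta_k$ increase strictly on $2\le k<\nu$ and on $\nu\le k\le d$, so only the indices $2$ and $\nu$ can appear in (2).

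* If a single index $m$ appears, then $\kappa'_k=(M_a)_{km}\eta_m$ with $\eta_m\ne0$ a.s. So $\kappa'$ is good by (N).
* If two indices appear, then $\lambda_2=\lambda_1+\lambda_\nu$ and
$$\kappa'_k=|\kappa_1|^{-\lambda_2/\lambda_1}\big((M_a)_{k2}\,\kappa_2+(M_a)_{k\nu}\,y_\nu|\kappa_1|\big).$$
So $\kappa'$ is good exactly when there is no resonant cancellation.

This proves part 2. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1.

**The network.** Take disjoint boxes $z+Q$ and $z'+[-1,1]\times[-2,2]\times[-1,1]$ in $\mathbb R^3$. Near each box, let $b$ be linear in the centered coordinates $y$, with matrices

$$\Lambda=\operatorname{diag}(1,-\tfrac14,-2),\qquad \Lambda'=\operatorname{diag}(2,1,-1).$$

Let $g(v)=v^4\sin\ln\ln(1/|v|)$, with $g(0)=0$. This function is $C^3$ near $0$. Join the boxes by four connections whose Poincaré maps between the faces are, for small $u$ and $v$,

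$$\begin{aligned}z\to z'&:\quad(\pm1,u,v)\mapsto(u,\,-v,\,\pm1),\\ z'\to z&:\quad(\pm1,u,v)\mapsto(u+g(v),\,\pm1,\,v).\end{aligned}\tag{15}$$

This is the usual flow-box construction. First extend $b$ smoothly, with compact support, so that four disjoint arcs outside the boxes join the relevant face centers and are orbit segments. The maps (15) preserve the orientations that $b$ induces on the faces. So each differs from the existing Poincaré map by an orientation-preserving $C^3$ germ fixing the origin. Such a germ is isotopic to the identity. Suspending the isotopy in a flow box around the arc, with a cutoff away from the arc, gives a $C^2$ field that realizes (15).

The fixed-time maps $S^{r_\pm}$ differ from (15) by flowing for times that tend to zero near the connections. This only multiplies the coordinates, before and after (15), by factors $1+o(1)$.

**Condition (N) holds.** Use the chart $y$ at $z$. At $z'$ use $(y_1,\ y_2+y_1y_3,\ y_3)$, which is a chart because $\lambda'_2=\lambda'_1+\lambda'_3$. The entrance points $(0,0,\pm1)$ and $(0,\pm1,0)$ satisfy the first part of (N). In these charts, the unstable components of (15) become

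$$(u,\ \pm u-v)\qquad\text{and}\qquad u\mp v+g(v).$$

The first has $u$-derivative $(1,\pm1)$, and the second has gradient $(1,\mp1)$ at the origin. This is the second part of (N).

**There is no limit.** Start at $x_0=z+e_2$. We now use the linear charts $y$ at both saddles, follow the passages as in Section 4, and condition on the first sign.

*First passage.* Here $\alpha=1$. By (12), $\varepsilon^{-1/4}Y_2(T)$ converges in law to a positive variable, and $Y_3(T)=O_P(\varepsilon)$.

*Second passage.* By (15), it starts with $\alpha=1/4$, $\kappa_1>0$ and $Y_2(0)=O_P(\varepsilon)$. By (10), $e^T=O_P(\varepsilon^{-1/8})$. Then (8), (9) and (12) give

$$Y_2(T)=O_P(\varepsilon^{7/8}),\qquad Y_3(T)=\varepsilon^{1/8}V_\varepsilon,$$

where $V_\varepsilon\Rightarrow V$ and $V\ne0$ a.s.

*Third passage.* We have $\ln\ln(1/|Y_3(T)|)=\ln(L/8)+o_P(1)$. So by (15), this passage starts with

$$Y_1(0)=\varepsilon^{1/2}\big(V_\varepsilon^4\sin\ln(L/8)+o_P(1)\big).$$

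Choose one sequence $\varepsilon\to0$ along which $\sin\ln(L/8)=1$, and another along which it equals $-1$. Along these sequences, Lemma 4 applies with $\alpha=1/2$ and with $\kappa_1=V^4$ or $\kappa_1=-V^4$, respectively. By the argument for (14), the third connection followed by $X$ is w.h.p. the $+$ branch along the first sequence and the $-$ branch along the second.

Finally, center four small disjoint balls on the four connections, each away from the saddles, the other connections and $\theta_0$. List the balls that $X$ visits, ignoring immediate repetitions. If a stopped graph of $X(\cdot\,L)$ is close enough to $\Gamma(\mathbf a)$, where $\mathbf a$ has length three, then the list begins with the balls of $\theta_1,\theta_2,\theta_3$.

Convergence to a measure on these curves, with any weights, dwell times and stopping times, would therefore make the law of the third entry converge. We have just shown that it does not. ∎
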